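\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\dtv}{\mathrm{d}_\mathrm{TV}}
\newcommand{\calB}{\mathcal{B}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title{Mixing bounds for the Anti-Ferromagnetic Potts Model on $\mathbb{Z}^2$\\
without machine assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $q$-spin anti-ferromagnetic Potts model on~$\mathbb{Z}^2$, in which
each monochromatic edge has weight $\lambda\in[0,1]$. Goldberg, Jalsenius,
Martin and Paterson proved strong spatial mixing at all temperatures for
$q\geq 6$, and for $\lambda$ at least $0.127$, $0.262$ and $0.393$ when $q$ is
$5$, $4$ and~$3$ respectively. Their proof depends on an exhaustive computer
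search over boundary configurations. We give a short, self-contained proof which
can be checked by hand. The probability that a disagreement spreads to a vertex
is bounded using one factor for each neighbour, and as a result the only
boundary configurations that have to be listed are those of a single vertex.
\end{abstract}

\section{Introduction and statement of results}

\subsection{The anti-ferromagnetic Potts model}

Let $Q=\{1,\ldots,q\}$ be a set of $q\geq3$ spins and let $\lambda\in[0,1]$.
A \emph{region} is a finite set $R\subset\mathbb{Z}^2$, connected or not. We
write $\partial R$ for the set of vertices outside~$R$ with a neighbour in~$R$,
and $E(R)$ for the set of edges that meet~$R$. A boundary configuration~$\calB$
gives each vertex of $\partial R$ a spin from $\{0\}\cup Q$, where $0$ stands
for a free boundary.

The \emph{weight} of a configuration $\sigma\in Q^R$ is $\lambda^k$, where $k$
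counts the edges of $E(R)$ whose two ends have the same spin (and $0^0=1$). The
partition function~$Z$ is the sum of the weights, and the Gibbs
measure~$\pi_\calB$ is obtained by dividing the weights by~$Z$. Its marginal on
$\Lambda\subseteq R$ is $\pi_{\calB,\Lambda}$. When $\lambda=0$ the measure is
uniform on proper colourings. We allow this value only for $q\geq6$, so that
greedy colouring guarantees $Z>0$.

\subsection{Strong spatial mixing}

We use the same notion of mixing as~\cite{gjmp}. For $y\in\partial R$, let
$d(y,\Lambda)$ be the length of a shortest path from~$y$ to~$\Lambda$ whose
other vertices all lie in~$R$.

\begin{definition}\label{def:ssm}
The model has \emph{strong spatial mixing} if, for some $\eta,\eta'>0$, the bound
$$\dtv(\pi_{\calB,\Lambda},\pi_{\calB',\Lambda})\leq
\eta\,|\Lambda|\exp(-\eta' d(y,\Lambda))$$
holds for all regions $\Lambda\subseteq R$, all $y\in\partial R$, and all
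boundary configurations $\calB,\calB'$ that agree away from~$y$ and give $y$
spins from~$Q$. Here $\dtv$ is total variation distance.
\end{definition}

The interest of this property lies in its consequences, which include uniqueness
of the infinite-volume Gibbs measure and rapid mixing of Glauber dynamics.
See~\cite{dsvw,martinelli} and \cite[Section~1]{gjmp}.

\subsection{Context and statement of results}

Dobrushin's condition gives strong spatial mixing when
$q>8(1-\lambda)$~\cite{ss}. For proper colourings, Salas and Sokal~\cite{ss}
reached $q=7$ by a computer calculation, and Goldberg, Martin and
Paterson~\cite{gmp} later did so by hand. Achlioptas, Molloy, Moore and Van
Bussel~\cite{six} reached $q=6$, again by computer. The main theorem of
Goldberg, Jalsenius, Martin and Paterson covers positive temperatures as well.

\begin{proposition}[\cite{gjmp}]\label{prop:known}
The model has strong spatial mixing for $q\geq6$ and every $\lambda\in[0,1]$.
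For $q=5$, $4$ and $3$ it has strong spatial mixing when $\lambda\in[0,1]$ is at
least $0.127$, $0.262$ and $0.393$ respectively.
\end{proposition}

In their proof a computer runs through all boundary configurations of seven
regions, the largest having seven vertices. For each configuration it bounds a
rational function of~$\lambda$ by subdividing the range of~$\lambda$. The
results are then fed into a system of seven recurrences. Without the computer,
the method of~\cite{gjmp} needs $\lambda>1/7$ for $q=6$ and $\lambda>2/7$ for
$q=5$, with corresponding losses for $q=4$ and $q=3$.

Recent spectral methods~\cite{cl,yang} give rapid mixing with fewer colours
relative to the maximum degree, but they require that degree to be large.
Platnick and Randall~\cite{pr} prove rapid mixing for five colours on rectangles
with free boundary, using a machine-checked estimate. We know of no earlier
proof of Proposition~\ref{prop:known} that avoids a computer search. Our aim is
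to give one.

\begin{theorem}\label{thm:main}
Suppose that $\lambda\leq1$ and that one of the following holds.
\begin{enumerate}
\item $q\geq6$ and $\lambda\geq0$,
\item $q=5$ and $\lambda\geq0.125$,
\item $q=4$ and $\lambda\geq0.26$, or
\item $q=3$ and $\lambda\geq0.39$.
\end{enumerate}
Then, for all $R$, $\Lambda$, $y$, $\calB$ and $\calB'$ as in
Definition~\ref{def:ssm},
$$\dtv(\pi_{\calB,\Lambda},\pi_{\calB',\Lambda})\leq 6\,(0.999)^{d(y,\Lambda)}.$$
In particular, the model has strong spatial mixing.
\end{theorem}

Theorem~\ref{thm:main} contains Proposition~\ref{prop:known}. The thresholds
have been rounded down to ease the arithmetic, and we make no claim for this
small gain, since better thresholds from longer computations are announced
in~\cite{gjmp}. Our proof does involve some arithmetic, but all of it is
displayed, and each number is the value of a short explicit formula.

Several ingredients come from earlier work, although we prove everything that we
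use. Lemma~\ref{lem:rec} is the recursive coupling of~\cite{gmp}, and
Lemma~\ref{lem:nu} is the bound called $\mu(X)$ in~\cite{gjmp}. Both papers
condition on the spins outside a small region, and both exploit the short cycles
of the lattice, as we do in Lemma~\ref{lem:deep}. The arithmetic--geometric mean
inequality is a familiar tool for colourings of triangle-free
graphs~\cite{gmp,gkm}. Splitting a vertex in order to telescope a ratio of
partition functions is the device of Weitz~\cite{weitz} and of Gamarnik and
Katz~\cite{gk}.

What replaces the computer search is Section~\ref{sec:ratios}. There we use the
splitting device to bound the disagreement probability itself, with one factor
for each neighbour. A neighbour away from the boundary contributes a good
factor. A neighbour next to the boundary contributes a worse one, but it has
fewer edges along which to pass a disagreement on. Section~\ref{sec:proof} sets
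these two effects against each other.

\section{Recursive coupling}\label{sec:rec}

\subsection{Rooted regions}

Put $\theta=1-\lambda$. An edge whose ends have spins $x$ and $x'$ contributes
the factor $1-\theta[x=x']$ to the weight, where $[\cdot]$ is the indicator. As
in~\cite{gmp}, we now attach boundary spins to the \emph{boundary edges}, which
are the edges with exactly one end in~$R$. Two boundary edges may carry
different spins even if they share their outer end.

\begin{definition}
A \emph{rooted region} $X=(R,s)$ is a region together with a boundary edge
$s=(y,f)$, where $f\in R$. Let $e_1,e_2,e_3$ be the other edges at~$f$. Each
$e_i$ with both ends in~$R$ gives a rooted region $(R-f,e_i)$, which we call a
\emph{child} of~$X$. We say that $X$ is \emph{full} if it has three children,
and \emph{thin} otherwise.
\end{definition}

Let $B$ assign spins from $\{0\}\cup Q$ to the boundary edges other than~$s$.
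Given $X$ and $B$, write $Z_a$ and $\pi_a$ for the partition function and the
Gibbs measure when $s$ carries the spin $a\in Q$. For $\Lambda\subseteq R$ let
$$D_\Lambda(X)=\max_{B,a,b}\ \dtv(\pi_{a,\Lambda},\pi_{b,\Lambda}),
\qquad \nu(X)=D_{\{f\}}(X).$$
Thus $\nu(X)$ bounds the probability that a disagreement on~$s$ spreads to~$f$
in an optimal coupling.

\begin{lemma}\label{lem:rec}
If $f\notin\Lambda$ then $D_\Lambda(X)\leq\nu(X)\sum_Y D_\Lambda(Y)$, where $Y$
ranges over the children of~$X$.
\end{lemma}

\begin{proof}
Fix $B$ and an event $\mathcal{E}$ determined by the spins in~$\Lambda$. Let
$g(c)$ be the probability of~$\mathcal{E}$ in the region $R-f$ when all the
edges from~$f$ into $R-f$ carry the spin~$c$ and the other boundary edges
follow~$B$. Then $\pi_a(\mathcal{E})=\sum_c\pi_a(\sigma_f=c)\,g(c)$ for
every~$a$, so
$$|\pi_a(\mathcal{E})-\pi_b(\mathcal{E})|\leq\nu(X)\max_{c,c'}|g(c)-g(c')|.$$
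Changing the edges at~$f$ from $c$ to $c'$ one at a time shows that
$|g(c)-g(c')|\leq\sum_Y D_\Lambda(Y)$.
\end{proof}

\subsection{Bounding the probability of disagreement}

Given $X$ and $B$, let $r_c$ be the total weight of the configurations with
$\sigma_f=c$, omitting the factor of the edge~$s$. Then
$Z_a=\sum_c r_c-\theta r_a$. The next lemma says that a disagreement between $a$
and $b$ is unlikely to spread if the remaining spins have enough weight at~$f$.

\begin{lemma}\label{lem:nu}
Let $S\geq0$, and suppose that
\begin{equation}\label{eq:S}
\sum_{c\neq a,b}r_c\geq S\,r_a\qquad\text{for all $B$ and all $a\neq b$.}
\end{equation}
Then $\nu(X)\leq\theta/(1+\lambda+S)$.
\end{lemma}

\begin{proof}
Fix $B$ and $a\neq b$, and let $U=\sum_{c\neq a,b}r_c$. By symmetry we may take
$r_a\geq r_b$, and we may assume $r_a>0$, since otherwise $\pi_a=\pi_b$. Now
$Z_a\leq Z_b$, so every spin other than~$a$ is at least as likely at~$f$
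under~$\pi_a$ as under~$\pi_b$. The distance between the two marginals at~$f$ is
therefore
$$\frac{r_a}{Z_b}-\frac{\lambda r_a}{Z_a}
=\frac{\theta r_a\,((1+\lambda)r_b+U)}{Z_aZ_b}.$$
Since
$Z_aZ_b=((1+\lambda)r_a+U)((1+\lambda)r_b+U)+\lambda(r_a-r_b)^2$,
this is at most $\theta r_a/((1+\lambda)r_a+U)$, and~(\ref{eq:S}) completes the
proof.
\end{proof}

\section{Ratios of partition functions}\label{sec:ratios}

We now find values of $S$ that satisfy~(\ref{eq:S}). For $q\in\{3,4,5,6\}$ we
use the constants below. The threshold in Theorem~\ref{thm:main}
is~$\lambda_q$, and the last two columns will be needed only in
Section~\ref{sec:proof}.
$$
\begin{array}{c|c|cccc|cc}
q&\lambda_q&\rho&A&P&\kappa&t&w\\ \hline
3&0.39 &0.643&0.643&0.367&0.74 &0.96 &0.75\\
4&0.26 &0.655&1.394&0.317&0.77 &0.96 &0.73\\
5&0.125&0.662&2.172&0.266&0.782&0.96 &0.71\\
6&0    &2/3  &3    &16/81&0.777&0.935&0.69
\end{array}
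$$

\subsection{A single vertex}

Consider a vertex three of whose neighbours have fixed spins in~$Q$, with $n_x$
of them equal to~$x$. If the fourth neighbour has spin~$c$, then summing over
the spin of the vertex gives the weight
\begin{equation}\label{eq:m}
m(c)=\sum_{x\in Q}\lambda^{n_x}-\theta\lambda^{n_c}.
\end{equation}

\begin{lemma}\label{lem:one}
Suppose $3\leq q\leq6$ and $\lambda=\lambda_q$. For all spins $a\neq b$,
$$m(b)\geq\rho\,m(a),\qquad
\sum_{c\neq a,b}m(c)\geq A\,m(a),\qquad
m(a)^2\prod_{c\neq a,b}m(c)\geq P\,m(b)^q.$$
\end{lemma}

\begin{proof}
The three fixed spins are all different, or exactly two agree, or all three
agree. In each case we scale $m$ so that its largest entry is~$1$ and list its
entries in increasing order, rounding decimals down.
$$
\begin{array}{c|l|l|l}
q&\text{all different}&\text{two agree}&\text{three agree}\\ \hline
3&1,1,1&.643,.899,1&.716,.716,1\\
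4&.655,1,1,1&.697,.697,.937,1&.758,.758,.758,1\\
5&.662,.662,1,1,1&.724,.724,.724,.969,1&.781,.781,.781,.781,1\\[1pt]
6&\frac23,\frac23,\frac23,1,1,1&\frac34,\frac34,\frac34,\frac34,1,1&
\frac45,\frac45,\frac45,\frac45,\frac45,1
\end{array}
$$
In each list the first entry is at least~$\rho$, and the first $q-2$ entries sum
to at least~$A$. This gives the first two inequalities. The third can be written
as $m(a)\prod_{c\in Q}m(c)\geq P\,m(b)^{q+1}$. It holds because, in each list,
the first entry times the product of all the entries is at least~$P$.
\end{proof}

\subsection{Changing one boundary edge}

The first two bounds in Lemma~\ref{lem:one} are linear, so they carry over to
any region. The third yields a better ratio when the region is full.

\begin{lemma}\label{lem:ratio}
Suppose $3\leq q\leq6$ and $\lambda\in[\lambda_q,1]$. For every rooted
region~$X$, every~$B$ and all spins $a\neq b$,
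$$Z_b\geq\rho\,Z_a\qquad\text{and}\qquad\sum_{c\neq a,b}Z_c\geq A\,Z_a.$$
If $X$ is full then $Z_b\geq\kappa\,Z_a$.
\end{lemma}

\begin{proof}
The factor of an edge at parameter~$\lambda$ is a convex combination of its
factor at~$\lambda_q$ and the constant~$1$. The claimed inequalities are linear,
so by expanding the product over edges we may assume that $\lambda=\lambda_q$,
provided that we allow some edges to be deleted. Free boundary edges also count
as deleted. If $s$ is deleted then $Z_c$ does not depend on~$c$ and the claims
are clear, so suppose that it is present. Deleting an edge from a vertex to a
fixed spin has the same effect, up to a constant factor, as keeping the edge and
summing over all $q$ values of that spin.

Now fix the spins on $R-f$. By the last observation, their contribution to
$(Z_c)_{c\in Q}$ is a non-negative combination of vectors of the
form~(\ref{eq:m}). The first two claims follow from Lemma~\ref{lem:one}.

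Suppose that $X$ is full, and let $f_1,f_2,f_3$ be the neighbours of~$f$ in~$R$.
No two of them are adjacent. Fixing the spins on $R-\{f,f_1,f_2,f_3\}$ and using
linearity again, we may assume that
$$r_c=m_1(c)\,m_2(c)\,m_3(c),$$
where each $m_i$ has the form~(\ref{eq:m}), or is constant if the edge $(f,f_i)$
is deleted. In either case $m_i$ satisfies the third inequality of
Lemma~\ref{lem:one}. Hence $r_a^2\prod_{c\neq a,b}r_c\geq P^3r_b^q$. We have
$$Z_b-\kappa Z_a=
\Bigl(2\cdot\frac{1-\kappa\lambda}{2}\,r_a+\sum_{c\neq a,b}(1-\kappa)\,r_c\Bigr)
-(\kappa-\lambda)\,r_b.$$
Regard the bracket as a sum of $q$ terms and apply the arithmetic--geometric
mean inequality. This shows that $Z_b\geq\kappa Z_a$ as long as
$$\tfrac14\,q^q\,(1-\kappa\lambda)^2(1-\kappa)^{q-2}P^3\geq(\kappa-\lambda)^q.$$
For $q=3,4,5,6$ the left-hand side is at least $0.0439$, $0.0689$, $0.1240$,
$0.2223$, while the right-hand side is at most $0.0429$, $0.0677$, $0.1225$,
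$0.2201$.
\end{proof}

\subsection{One factor for each neighbour}

Changing the spin of~$f$ amounts to changing three edges, and we can treat them
one at a time.

\begin{lemma}\label{lem:product}
Let $X$ be a rooted region, with $e_1,e_2,e_3$ in any order.
\begin{enumerate}
\item\label{it:crude} Condition~(\ref{eq:S}) holds with $S=\max(0,q-2-3\theta)$.
\item\label{it:fine} Suppose $3\leq q\leq6$ and $\lambda\in[\lambda_q,1]$, and
suppose that $e_2$ and $e_3$ give children of~$X$. Then~(\ref{eq:S}) holds with
$S=A_1\rho_2\rho_3$, where
$$
A_1=\begin{cases}
(q-2)\kappa,&\text{if $e_1$ gives a full child;}\\
A,&\text{if $e_1$ gives a thin child;}\\
q-2-\theta,&\text{if $e_1$ is a boundary edge,}
\end{cases}
\qquad
\rho_i=\begin{cases}
\kappa,&\text{if $e_i$ gives a full child;}\\
\rho,&\text{if $e_i$ gives a thin child.}
\end{cases}
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{it:crude}, fix the spins on $R-f$, and let $x_i$ be the spin at the far
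end of~$e_i$ (or the spin $B(e_i)$, for a boundary edge). The factor
$h(c)=\prod_i(1-\theta[x_i=c])$ satisfies $h(a)\leq1$ and
$\sum_{c\neq a,b}h(c)\geq q-2-3\theta$. Summing over the spins on $R-f$ gives
the claim.

For~\ref{it:fine}, discard $s$ and split $f$ into three copies, one on each of
$e_1,e_2,e_3$. Let $M(c_1,c_2,c_3)$ be the total weight of the configurations on
$R-f$, including the factors of these three edges, when the copy on~$e_i$ has
spin~$c_i$. Then $r_c=M(c,c,c)$. Lemma~\ref{lem:ratio}, applied to the children
given by $e_3$ and $e_2$, shows that
$$M(c,c,c)\geq\rho_3\,M(c,c,a)\geq\rho_2\rho_3\,M(c,a,a).$$
It remains to see that $\sum_{c\neq a,b}M(c,a,a)\geq A_1M(a,a,a)$. If $e_1$
gives a child, this is Lemma~\ref{lem:ratio} once more. If $e_1$ is a boundary
edge, then $M(c,a,a)$ is proportional to $1-\theta[c=B(e_1)]$. These factors are
at most~$1$, and their sum over $c\neq a,b$ is at least $q-2-\theta$.
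\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Call a rooted region \emph{deep} if it is full and its three children are also
full. We need one fact about the geometry of~$\mathbb{Z}^2$.

\begin{lemma}\label{lem:deep}
A rooted region has at most one deep child.
\end{lemma}

\begin{proof}
Choose coordinates with $f=(0,0)$ and $y=(0,-1)$. If there is a full child at
$(1,0)$, then that child has a child at $(1,-1)$. The latter is thin, because
$(1,-1)$ is adjacent to $y\notin R$. So there is no deep child at $(1,0)$ and,
by symmetry, none at $(-1,0)$.
\end{proof}

Take $t$ and $w$ from the table of constants, using the row $q=6$ for all
$q\geq6$. Note that $w<t<1$. Define
$$\omega(X)=\begin{cases}
1,&\text{if $X$ is deep;}\\
t,&\text{if $X$ is full but not deep;}\\
w,&\text{if $X$ is thin.}
\end{cases}$$

\begin{lemma}\label{lem:contract}
Under the hypotheses of Theorem~\ref{thm:main}, every rooted region~$X$ satisfies
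$$\nu(X)\sum_Y\omega(Y)\leq0.999\,\omega(X),$$
where $Y$ ranges over the children of~$X$.
\end{lemma}

\begin{proof}
First let $q\leq6$. The table below has a row for each possible collection of
full~(F) and thin~(T) children. The value of~$S$ comes from
Lemma~\ref{lem:product}, and the upper bound $W$ on $\sum_Y\omega(Y)$ comes from
Lemma~\ref{lem:deep}. By Lemma~\ref{lem:nu}, it is enough to show that
\begin{equation}\label{eq:final}
\frac{\theta}{1+\lambda+S}\cdot\frac{W}{\omega(X)}
\end{equation}
is at most $0.999$. In every row this expression decreases as $\lambda$
increases. The last four columns give its value at $\lambda=\lambda_q$, rounded
up.
$$
\begin{array}{l|l|l|c|cccc}
\text{children}&S&W&\omega(X)&q=3&q=4&q=5&q=6\\ \hline
\text{FFF}&(q-2)\kappa^3        &1+2t &1&.993&.995&.999&.998\\
\text{TFF}&A\kappa^2            &1+t+w&t&.989&.994&.992&.999\\
\text{TTF}&A\rho\kappa          &1+2w &t&.937&.966&.981&.997\\
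\text{TTT}&A\rho^2              &3w   &t&.864&.909&.935&.949\\
\text{FF} &(q-2-\theta)\kappa^2 &1+t  &w&.995&.990&.997&.998\\
\text{TF} &(q-2-\theta)\rho\kappa&1+w &w&.904&.926&.948&.959\\
\text{TT} &(q-2-\theta)\rho^2   &2w   &w&.787&.822&.852&.858\\
\text{at most one}&\max(0,q-2-3\theta)&1&w&.586&.805&.822&.725
\end{array}
$$
For $q\geq7$, Lemma~\ref{lem:product}\ref{it:crude} allows $S=2$, so
$\nu(X)\leq1/3$. With $t=0.935$ and $w=0.69$ we have $W/\omega(X)\leq2.87$ in
every row, and the lemma follows in this case too.
\end{proof}

We can now prove the theorem. We claim that, for every rooted region
$X=(R,s)$, every $\Lambda\subseteq R$ and every integer $d\geq0$,
\begin{equation}\label{eq:decay}
D_\Lambda(X)\leq\frac{\omega(X)}{w}\,(0.999)^d
\end{equation}
whenever $f$ is at distance at least~$d$ from~$\Lambda$ within~$R$. For $d=0$
the right-hand side is at least~$1$. For $d\geq1$ we have $f\notin\Lambda$, and
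each neighbour of~$f$ in~$R$ is at distance at least $d-1$ from~$\Lambda$ within
$R-f$. By Lemma~\ref{lem:rec}, induction on~$d$ and Lemma~\ref{lem:contract},
$$D_\Lambda(X)\leq\nu(X)\sum_Y\frac{\omega(Y)}{w}\,(0.999)^{d-1}
\leq\frac{\omega(X)}{w}\,(0.999)^d.$$
This proves~(\ref{eq:decay}).

Finally, let $\calB$ and $\calB'$ differ only at $y\in\partial R$, and give each
boundary edge the spin of its outer end. We can pass from $\calB$ to $\calB'$ by
changing, one at a time, the at most four edges from~$y$ into~$R$. The inner end
of each is at distance at least $d(y,\Lambda)-1$ from~$\Lambda$ within~$R$.
Since $\omega\leq1$ and $w\geq0.69$, (\ref{eq:decay}) gives
$$\dtv(\pi_{\calB,\Lambda},\pi_{\calB',\Lambda})
\leq\frac{4}{0.69}\,(0.999)^{d(y,\Lambda)-1}\leq6\,(0.999)^{d(y,\Lambda)}.$$
Theorem~\ref{thm:main} is proved. \qed

\end{document}
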